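\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ee}{\mathbf e}
\newcommand{\latt}[1]{\langle #1\rangle}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\II}{II}

\begin{document}

\title{Wronskians and the classification of reflective modular forms}
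\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang proved that reflective modular forms in signature $(l,2)$ with $l\geq 21$ exist only for $l=22$ and $l=26$, and that $2U\oplus D_{20}$ and $\II_{26,2}$ are the only lattices $U\oplus K$ in this range with a reflective Borcherds product. We give a short proof which treats all $l\geq 21$ together. A Wronskian of order three shows that the input of the product takes values in a space of dimension at most two, and this determines the lattice. No root systems, Jacobi forms or computer calculations are needed. We also give a type-independent proof of Wang's structure theorem, which attaches a root system to a reflective modular form on $2U\oplus L$.
\end{abstract}

\maketitle

\section{Introduction}
In 1995 Borcherds \cite{Bor95} found a modular form $\Phi_{12}$ on the even unimodular lattice $\II_{26,2}$ whose zeros are exactly the mirrors of the reflections of that lattice. Three years later Gritsenko and Nikulin \cite{GN98} began the systematic study of forms whose zeros all lie on mirrors, and asked for their classification. In 2000 Borcherds \cite{Bor00} found another example of large rank, on the lattice $2U\oplus D_{20}$ of signature $(22,2)$. Here $U$ denotes the even unimodular hyperbolic plane.

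Throughout, $M$ is an even lattice of signature $(l,2)$ with $l\geq3$, $M'$ is its dual and $D=M'/M$. Let $\cD(M)$ be one of the two components of
$$
\{[\cZ]\in\PP(M\otimes\CC): (\cZ,\cZ)=0,\ (\cZ,\bar\cZ)<0\}.
$$
We write $\Orth^+(M)$ for its stabilizer in $\Orth(M)$, and $\widetilde{\Orth}^+(M)$ for the subgroup acting trivially on $D$. A \textit{modular form} of weight $k$ for a finite-index subgroup $\Gamma<\Orth^+(M)$ is a holomorphic function on the cone over $\cD(M)$ which is homogeneous of degree $-k$ and $\Gamma$-invariant up to a character. A \textit{root} of $M$ is a primitive vector $r$ of positive norm $r^2=(r,r)$ for which the reflection
$$
\sigma_r(x)=x-(x,r^\vee)r,\qquad r^\vee=2r/r^2,
$$
preserves $M$. A non-constant modular form is \textit{reflective} if each component of its divisor is the quadratic divisor $r^\perp\subset\cD(M)$ of a root $r$. If it is moreover the Borcherds lift of a modular form for the Weil representation of $M$, it is a \textit{reflective Borcherds product} on $M$.

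Many classification results are known when the weight or the multiplicities of the zeros are restricted; see \cite{Sch06, Ma18, DSW23} and the recent papers \cite{SWW26, LW26}. In this paper we give simpler proofs of two theorems of Wang \cite{Wan23} which make no such restriction.

\begin{theorem}[{\cite[Theorem 1.1]{Wan23}}]\label{MTH1}
Let $M=2U\oplus L$, and let $F$ be a reflective modular form for a group $\Gamma$ between $\widetilde{\Orth}^+(M)$ and $\Orth^+(M)$. Assume that $\sigma_r\in\Gamma$ whenever $F$ vanishes on $r^\perp$. Then $F$ determines a rescaled root system $\cR\subset L'$. Unless it is empty, $\cR$ has rank $\rank(L)$, satisfies the constraints of Theorem \ref{th:root} below, and gives upper and lower bounds for $L$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{Wan23}}]\label{MTH2}
Let $M$ be an even lattice of signature $(l,2)$ with $l\geq21$.
\begin{enumerate}
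\item If $M$ has a reflective modular form, then $l=22$ or $l=26$.
\item If $M=U\oplus K$ has a reflective Borcherds product, then $M\cong 2U\oplus D_{20}$ or $M\cong\II_{26,2}$.
\end{enumerate}
\end{theorem}

The main simplification concerns Theorem \ref{MTH2}, whose proof in \cite{Wan23} is divided according to $l$. The range $l\geq23$ rests on \cite{Ma17, Wan18}. The case $l=22$ uses Theorem \ref{MTH1}, a weight computation from \cite{Wan19}, a passage to overlattices, and the classification in prime level \cite{Wan22}. The case $l=21$ runs through eight cases for a root system of rank three and four cases for one of rank two. It also requires the exclusion of eight particular lattices, some of them by a computation with the obstruction principle.

We replace all of this by one inequality. The input $f$ of a reflective Borcherds product on $U\oplus K$ has weight $1-l/2$, and its negative exponents lie in $\{-1,-\frac12,-\frac13,\dots\}$. Each term of the exterior product $f\wedge f'\wedge f''$ involves three \textit{different} exponents, so its pole has order at most $1+\frac12+\frac13=\frac{44}{24}$. Therefore
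$$
\eta^{44}\, f\wedge f'\wedge f''\quad\text{is a holomorphic modular form of weight}\quad 31-\tfrac32\, l,
$$
where $\eta$ is the Dedekind eta function. This weight is negative exactly when $l\geq21$. The values of $f$ then span an invariant subspace of $\CC[D]$ of dimension at most two, from which $D$ can be read off.

Wronskians of vector-valued modular forms are a standard tool, going back to Mathur, Mukhi and Sen \cite{MMS88} and Mason \cite{Mas07}; see \cite[\S2.1]{LWZ26} for a recent account allowing poles. Our contribution is to apply them to reflective inputs, with an order that does not depend on $|D|$. The closest earlier arguments are those of Ma \cite{Ma17}, who multiplies $f$ by $\Delta=\eta^{24}$, and of Wang \cite{Wan18}, who cancels singular terms by differential operators on Jacobi forms. In a similar spirit, \cite{DSW23} applies the valence formula to one linear combination of the components of $f$.

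For Theorem \ref{MTH1} the gain is more modest. We keep the two analytic ingredients of \cite{Wan23}, both from \cite{Gri18}, but show directly that the whole $q^0$-term of the Jacobi form input is a possibly non-reduced root system with Weyl-invariant multiplicities. This removes the separate definitions for eight kinds of ``fake root systems'' and the type-by-type part of the proof. For products of singular weight, non-reduced root systems also appear in \cite{SWW26}.

Section \ref{sec:root} recalls Borcherds products and then states and proves Theorem \ref{MTH1} in full. Section \ref{sec:classification} contains the proof of Theorem \ref{MTH2}. It depends only on \S\ref{subsec:input} and can be read directly after it.

\section{A proof of Theorem \ref{MTH1} in its full form}\label{sec:root}

\subsection{The poles of the input}\label{subsec:input}
Put $\ee(x)=e^{2\pi ix}$ and $q=\ee(\tau)$ for $\tau\in\HH$. The Weil representation $\rho_M$ of $\Mp_2(\ZZ)$ on $\CC[D]$ has finite image, and is given on the standard generators by
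\begin{equation}\label{eq:Weil}
\rho_M(T)e_\gamma=\ee(-\gamma^2/2)\,e_\gamma,\qquad
\rho_M(S)e_\gamma=\frac{\ee((l-2)/8)}{\sqrt{|D|}}\sum_{\delta\in D}\ee((\gamma,\delta))\,e_\delta .
\end{equation}
The \textit{input} of a Borcherds product $F$ on $M$ is a weakly holomorphic modular form
$$
f=\sum_{n\in\QQ}v_nq^n,\qquad v_n=\sum_{\gamma\in D}c(\gamma,n)e_\gamma,
$$
of weight $1-l/2$ for $\rho_M$, with $c(\gamma,n)\in\ZZ$ for $n<0$. Here $c(\gamma,n)=0$ unless $n\in\ZZ-\gamma^2/2$. We use the following two general theorems.

\smallskip
\noindent\textbf{Borcherds' theorem} \cite[Theorem 13.3]{Bor98}. The weight of $F$ is $c(0,0)/2$. For a primitive vector $\lambda\in M'$ of positive norm, the multiplicity of $\lambda^\perp$ in the divisor of $F$ is
\begin{equation}\label{eq:mult}
\mult(\lambda^\perp)=\sum_{j\geq1}c(j\lambda,-j^2\lambda^2/2).
\end{equation}

\noindent\textbf{Bruinier's converse theorem} \cite[Theorem 5.12]{Bru02}, \cite[Theorem 1.2]{Bru14}. If $M=2U\oplus L$, then a modular form for $\widetilde{\Orth}^+(M)$ whose divisor is supported on quadratic divisors is a constant multiple of a Borcherds product on $M$. (The references speak of linear combinations of Heegner divisors. On $2U\oplus L$ this is the same condition, by the Eichler criterion.)
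\smallskip

The next lemma is a weaker form of \cite[Lemma 2.1]{Wan23}, proved along the same lines.

\begin{lemma}\label{lem:poles}
Let $f$ be the input of a reflective Borcherds product $F$ on $M=U\oplus K$. If $n<0$ and $c(\gamma,n)\neq0$, then $n=-1/t$ for a positive integer $t$, and $t\gamma=0$ in $D$. In particular, $v_{-1}\in\CC e_0$.
\end{lemma}

\begin{proof}
Let $z,z'$ be an isotropic basis of $U$ with $(z,z')=1$. Take the largest $j\geq1$ with $c(j\gamma,j^2n)\neq0$, and represent $j\gamma$ by $x\in K'$. Then $b=-j^2n-x^2/2$ is an integer. The vector $\lambda=x+z+bz'\in M'$ has class $j\gamma$ and norm $-2j^2n$, and it is primitive because $(\lambda,z')=1$. By \eqref{eq:mult}, $\mult(\lambda^\perp)=c(j\gamma,j^2n)\neq0$. Hence $\sigma_\lambda$ preserves $M$, and
$$
s\lambda=z'-\sigma_\lambda(z')\in M,\qquad\text{where } s=2/\lambda^2 .
$$
Pairing with $z'$ gives $s\in\ZZ$. Thus $sj\gamma=0$ and $n=-1/(sj^2)$, and we take $t=sj^2$.
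\end{proof}

\subsection{Non-reduced root systems}\label{subsec:roots}
By a \textit{root system} we mean a finite set $\Sigma$ of nonzero vectors in a Euclidean space such that $\sigma_\alpha(\beta)\in\Sigma$ and $(\beta,\alpha^\vee)\in\ZZ$ for all $\alpha,\beta\in\Sigma$. We recall some facts from \cite[Chapter VI]{Bou68}.

Every root system is an orthogonal sum of irreducible ones. If $\Sigma$ is irreducible, then $R=\{\alpha\in\Sigma:2\alpha\notin\Sigma\}$ is a reduced irreducible root system of the same rank. It has at most two root lengths, and the Weyl group is transitive on the roots of each length. If there is only one length, all roots count as long. Either $\Sigma=R$, or $\Sigma$ has type $BC_n$. In the second case $R$ has type $C_n$ (with $C_1=A_1$), its long roots form an orthogonal basis up to sign, and $\Sigma\setminus R$ consists of their halves.

Let $\latt{-,-}$ be the multiple of the inner product for which the long roots of $R$ have norm $2$. We write $R(1/d)$ to indicate that $(-,-)=\latt{-,-}/d$. With respect to $\latt{-,-}$, let $Q$ be the lattice spanned by the long roots and let $P$ be the dual of $\ZZ R$. Then $P=Q$ in types $E_8$, $F_4$ and $G_2$. With respect to $(-,-)$, the lattices $dQ$ and $dP$ are copies of the rescaled lattices $Q(d)$ and $P(d)$, and we denote them so.

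\subsection{The structure theorem}
Let $F$ be a reflective Borcherds product of weight $k$ on $M=2U\oplus L$. Put
$$
a_0=c(0,-1),\qquad m(\ell)=c(\ell,-\ell^2/2)\quad(\ell\in L'),
$$
and set $m=0$ outside $L'$. Thus $m(0)=2k$. Pairing $f$ with the theta functions of the cosets of $L$ gives the \textit{Jacobi form input} $\phi$ of $F$, a weakly holomorphic Jacobi form of weight $0$ and index $L$. With $\zeta^\ell=\ee((\ell,\fz))$ for $\fz\in L\otimes\CC$, Lemma \ref{lem:poles} shows that
\begin{equation}\label{eq:phi}
\phi(\tau,\fz)=\sum_{n\in\ZZ,\ \ell\in L'}c(\ell,n-\ell^2/2)\,q^n\zeta^\ell
=a_0q^{-1}+\sum_{\ell\in L'}m(\ell)\zeta^\ell+O(q).
\end{equation}
Define the finite sets
$$
\Sigma=\{\ell\in L'\setminus\{0\}: m(\ell)\neq0\},\qquad \cR=\{\ell\in\Sigma:2\ell\notin\Sigma\}.
$$
Choose a generic linear form to define $\ell>0$, and put
$$
A=\frac1{24}\sum_{\ell\in L'}m(\ell),\qquad B=\frac12\sum_{\ell>0}m(\ell)\ell,\qquad C=A-a_0 .
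$$
The following identity is due to Gritsenko \cite[Proposition 2.6]{Gri18}. We recall the standard proof.

\begin{lemma}\label{lem:moment}
For all $\fz\in L\otimes\CC$ we have $\sum_{\ell\in\Sigma}m(\ell)(\ell,\fz)^2=2C(\fz,\fz)$.
\end{lemma}

\begin{proof}
Let $E_2=1-24q-\cdots$ be the quasimodular Eisenstein series. Under $\SL_2(\ZZ)$, the factor $\exp(\pi^2E_2(\tau)(\fz,\fz)/6)$ cancels the exponential automorphy factor of $\phi$. In the product of the two functions, the part of degree two in $\fz$ is therefore a weakly holomorphic modular form of weight $2$. Its constant term vanishes by the residue theorem. By \eqref{eq:phi} this term equals $\frac{\pi^2}{6}\cdot24C(\fz,\fz)-2\pi^2\sum m(\ell)(\ell,\fz)^2$.
\end{proof}

Taking the trace gives $2C\rank(L)=\sum m(\ell)\ell^2$. The general product expansion at the cusp defined by $2U$ \cite[Theorem 4.2]{Gri18} therefore reads as follows. The Weyl vector of $F$ is $(A,B,C)$, of norm $B^2-2AC$, and the first nonzero Fourier--Jacobi coefficient of $F$ is
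\begin{equation}\label{eq:block}
\vartheta_F(\tau,\fz)=\eta(\tau)^{2k}\prod_{\ell>0}\left(\frac{\vartheta(\tau,(\ell,\fz))}{\eta(\tau)}\right)^{m(\ell)},
\end{equation}
a Jacobi form of weight $k$ and index $L(C)$ with a multiplier. Here $\vartheta$ is the odd Jacobi theta function. We can now give the full form of Theorem \ref{MTH1}.

\begin{theorem}[{\cite[Theorem 2.2]{Wan23}}]\label{th:root}
Assume that $F$ is modular for a group $\Gamma$ between $\widetilde{\Orth}^+(M)$ and $\Orth^+(M)$, and that $\sigma_r\in\Gamma$ whenever $F$ vanishes on $r^\perp$.

If $\cR=\emptyset$, then $k=12a_0$, the Weyl vector is $(a_0,0,0)$, and $\vartheta_F=\eta^{2k}$.

Otherwise $\Sigma$ is a root system of rank $\rank(L)$, and $m$ is invariant under its Weyl group. If $\Sigma_j$ are the irreducible components of $\Sigma$, then $\cR=\bigoplus_jR_j(1/d_j)$ with $R_j=\cR\cap\Sigma_j$ and positive integers $d_j$. The function $m$ takes positive integer values $a_j$ and $b_j$ on the long and short roots of $R_j$, and an integer value $c_j\geq-a_j$ on the halves of the long roots. Put
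$$
N_j=\sum_{\ell\in\Sigma_j}m(\ell),\qquad
\hat h_j=\frac{1}{2\rank(\Sigma_j)}\sum_{\ell\in\Sigma_j}m(\ell)\ell^2,\qquad
\hat\rho_j=\frac12\sum_{0<\ell\in\Sigma_j}m(\ell)\ell .
$$
\begin{enumerate}
\item For every $j$,
$$
\hat h_j=C=\frac{2k+\sum_iN_i}{24}-a_0>0 .
$$
If $d_j=1$ then $a_j=a_0$. In particular, all $d_j\geq2$ when $a_0=0$.
\item The Weyl vector is $(C+a_0,\sum_j\hat\rho_j,C)$. It is nonzero, and
$$
\sum_j\latt{\hat\rho_j,\hat\rho_j}/d_j-2C(C+a_0)\leq0 .
$$
\item The lattice $L(C)$ is integral. The theta block \eqref{eq:block}, which is $\eta^{2k}$ times one factor for each $\Sigma_j$, is a holomorphic Jacobi form of weight $k$ and index $L(C)$.
\item Let $J$ be the set of $j$ such that $c_j\neq0$ or $R_j$ has type $E_8$, $F_4$ or $G_2$. Then
$$
L=L_0\oplus\bigoplus_{j\in J}Q_j(d_j),\qquad
\bigoplus_{j\notin J}Q_j(d_j)\subset L_0\subset\bigoplus_{j\notin J}P_j(d_j).
$$
\end{enumerate}
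\end{theorem}

\begin{proof}
By Lemma \ref{lem:poles},
\begin{equation}\label{eq:coroot}
2/\alpha^2\in\ZZ\quad\text{and}\quad\alpha^\vee\in L\qquad\text{for all }\alpha\in\Sigma .
\end{equation}
Take primitive isotropic vectors $z_1$ and $z_2$ in the first and second copies of $U$. For $0\neq\ell\in L'$ and coprime integers $n_1,n_2$, the vector $\ell+n_1z_1+n_2z_2$ is primitive in $M'$ and has the same class and norm as $\ell$. So \eqref{eq:mult} gives
\begin{equation}\label{eq:mu}
\mult\big((\ell+n_1z_1+n_2z_2)^\perp\big)=\sum_{i\geq1}m(i\ell)=:\widetilde m(\ell)\geq0 .
\end{equation}

Let $\alpha\in\Sigma$. We claim that $m\circ\sigma_\alpha=m$. Replacing $\alpha$ by its largest integer multiple in $\Sigma$ does not change $\sigma_\alpha$, so we may assume $\widetilde m(\alpha)=m(\alpha)\neq0$. Then $F$ vanishes on $(\alpha+z_1)^\perp$, so $\sigma_{\alpha+z_1}$ lies in $\Gamma$ and preserves the divisor of $F$. Since
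$$
\sigma_{\alpha+z_1}(\ell+z_2)=\sigma_\alpha(\ell)-(\ell,\alpha^\vee)z_1+z_2
$$
and $(\ell,\alpha^\vee)\in\ZZ$, formula \eqref{eq:mu} yields $\widetilde m(\sigma_\alpha\ell)=\widetilde m(\ell)$ for all nonzero $\ell\in L'$. M\"obius inversion proves the claim.

Together with \eqref{eq:coroot}, the claim shows that $\Sigma$ is a root system, that $m$ is Weyl-invariant, and that the $d_j$ are integers. By \S\ref{subsec:roots}, $a_j$, $b_j$ and $c_j$ are well defined. For $\alpha\in\cR$ we have $m(\alpha)=\widetilde m(\alpha)>0$. If $\alpha/2\in L'$, then also $m(\alpha)+m(\alpha/2)=\widetilde m(\alpha/2)\geq0$. Lemma \ref{lem:moment} now takes the form
$$
\sum_{\alpha\in\cR}\big(m(\alpha)+\tfrac14m(\alpha/2)\big)(\alpha,\fz)^2=2C(\fz,\fz),
$$
with positive coefficients on the left. If $\cR$ is empty, then so is $\Sigma$, and $C=0$; this gives the first assertion. Otherwise $C>0$, and so $\cR$ spans $L\otimes\RR$.

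(1) Restrict Lemma \ref{lem:moment} to the span of $\Sigma_j$ and take the trace to get $\hat h_j=C$. If $d_j=1$, a long root $\alpha$ of $R_j$ equals $\alpha^\vee\in L$, so $m(\alpha)=c(0,-1)=a_0$.

(2) and (3) By the Koecher principle, the Fourier--Jacobi coefficient $\vartheta_F$ of the holomorphic form $F$ is a holomorphic Jacobi form. It contains the monomial $q^A\zeta^B$, so $B^2\leq2AC$. Polarizing Lemma \ref{lem:moment} gives $C(x,y)=\sum_{\ell>0}m(\ell)(\ell,x)(\ell,y)\in\ZZ$ for $x,y\in L$.

(4) A long root $\alpha$ of $R_j$ has $d_j\alpha=\alpha^\vee\in L$, and $\Sigma\subset L'$. Hence
$$
\bigoplus_jQ_j(d_j)\subset L\subset\bigoplus_j(\ZZ\Sigma_j)'\subset\bigoplus_jP_j(d_j).
$$
For $j\in J$ we have $(\ZZ\Sigma_j)'=Q_j(d_j)$. Indeed, either $P_j=Q_j$, or the halves $\alpha/2$ of the positive long roots form an orthogonal basis of $\ZZ\Sigma_j$, whose dual basis consists of the $d_j\alpha$. These summands therefore split off from $L$.
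\end{proof}

Theorem \ref{MTH1} follows, since its form $F$ is a Borcherds product up to a constant by the converse theorem.

\begin{remark}
The fake root systems $\hat R_j$ of \cite{Wan23} are the pairs $(\Sigma_j,m)$. The invariants $|\hat R_j|$, $\hat h_j$, $\hat\rho_j$, listed there type by type, are the three sums in Theorem \ref{th:root}. The set $\cR$ is also the same. In \cite{Wan23} the condition $2\ell\notin\Sigma$ is omitted when $\ell$ has order $t=2/\ell^2$ in $D$, but it then holds automatically, because $2\ell\in\Sigma$ would give $(t/2)\ell=(2\ell)^\vee\in L$. Finally, the equality $a_j=a_0$ in (1) is printed there as $a_j=1$, which presupposes the normalization $a_0=1$.
\end{remark}

\section{A proof of Theorem \ref{MTH2}}\label{sec:classification}
We begin with the Wronskian bound (cf. \cite[\S3]{Mas07}, \cite[\S2.1]{LWZ26}). We phrase it with exterior powers, so that the order $d$ may be smaller than the number of independent components.

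\begin{lemma}\label{lem:Wronskian}
Let $f=\sum_nv_nq^n$ be a weakly holomorphic modular form of weight $w$ for $\rho_M$, and let $V\subset\CC[D]$ be the span of the vectors $v_n$.
\begin{enumerate}
\item The space $V$ is invariant under $\rho_M$.
\item For each $d$ with $1\leq d\leq\dim V$, there are exponents $n_1<\dots<n_d$ with all $v_{n_i}\neq0$ and
$$
12(n_1+\dots+n_d)\leq d(w+d-1).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
A linear form annihilates all $v_n$ if and only if it annihilates all values $f(\tau)$. So $V$ is the span of the values of $f$, and (1) follows from the transformation law
$$
f(g\tau)=j(g,\tau)^w\rho_M(g)f(\tau),\qquad g\in\Mp_2(\ZZ),
$$
where $j(g,\tau)$ is the usual automorphy factor of weight one.

For (2), let $f^{(i)}=(q\,\frac{d}{dq})^if$ and consider
$$
W=f\wedge f^{(1)}\wedge\dots\wedge f^{(d-1)}:\ \HH\longrightarrow{\textstyle\bigwedge^d}\,\CC[D].
$$
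Since $\dim V\geq d$, some $d$ components of $f$ are linearly independent holomorphic functions. Their Wronskian is nonzero and is a coordinate of $W$. Thus $W\neq0$.

Differentiating the transformation law $i$ times shows that $f^{(i)}(g\tau)$ equals $j(g,\tau)^{w+2i}\rho_M(g)f^{(i)}(\tau)$ plus a linear combination of the vectors $\rho_M(g)f^{(h)}(\tau)$ with $h<i$. These extra terms drop out of the exterior product. So $W$ is modular for $\bigwedge^d\rho_M$, of weight
$$
\kappa=\sum_{i=0}^{d-1}(w+2i)=d(w+d-1).
$$
By multilinearity and the Vandermonde determinant,
$$
W=\sum_{n_1<\dots<n_d}\ \prod_{h<i}(n_i-n_h)\ v_{n_1}\wedge\dots\wedge v_{n_d}\ q^{n_1+\dots+n_d}.
$$
The least exponent $\nu$ of $W$ is therefore a sum of $d$ distinct exponents of $f$. Choose $N\geq1$ with $N\nu\in\ZZ$. Then $\Delta^{-N\nu}W^{\otimes N}$ is nonzero, holomorphic on $\HH$ and at infinity, and modular of weight $N(\kappa-12\nu)$ for a representation of $\Mp_2(\ZZ)$ with finite image. Its coordinates are holomorphic modular forms for a subgroup of finite index, so this weight is non-negative. Hence $12\nu\leq\kappa$.
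\end{proof}

We also need three general facts about even lattices $M$ of signature $(l,2)$.
\begin{enumerate}
\item[(a)] Milgram's formula \cite[Appendix 4]{MH73}: $\sum_{\gamma\in D}\ee(\gamma^2/2)=\sqrt{|D|}\;\ee((l-2)/8)$.
\item[(b)] If $D$ can be generated by $l$ elements, then $M$ is determined up to isomorphism by $l$ and its discriminant form \cite[Corollary 1.13.3]{Nik80}.
\item[(c)] If $l\geq11$, then $\Orth^+(M)$ preserves a lattice of full rank in $M\otimes\QQ$ which is a scaling of an even lattice $2U\oplus L$ \cite[Corollary 3.2]{Ma18}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{MTH2} (2)]
Let $f\neq0$ be the input of the product, of weight $w=1-l/2$, and let $V$ be as in Lemma \ref{lem:Wronskian}. By Lemma \ref{lem:poles}, the exponents of $f$ lie in
$$
\{-1,-\tfrac12,-\tfrac13,\dots\}\cup[0,\infty).
$$
We apply Lemma \ref{lem:Wronskian} with $d=1$, $d=3$ and $d=2$, in this order.

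For $d=1$ we get an exponent $n_1\leq(2-l)/24<-1/2$. Hence $n_1=-1$ and $l\leq26$. Since $0\neq v_{-1}\in\CC e_0$, we have $e_0\in V$. If $D=0$, then $l\equiv2\pmod 8$ by (a), so $l=26$ and $M\cong\II_{26,2}$ by (b). From now on let $D\neq0$. The invariant space $V$ contains $\rho_M(S)e_0$, so by \eqref{eq:Weil} it contains
$$
u=\sum_{\gamma\neq0}e_\gamma .
$$

If $\dim V\geq3$, then $d=3$ gives the contradiction
$$
-22=12\left(-1-\tfrac12-\tfrac13\right)\leq12(n_1+n_2+n_3)\leq9-\tfrac32\,l\leq-\tfrac{45}{2}.
$$
Therefore $V=\CC e_0\oplus\CC u$.

For $d=2$ we get exponents $n_1<n_2$ with
$$
n_1+n_2\leq\frac{4-l}{12}\leq-\frac{17}{12}<-1-\frac13 .
$$
This forces $n_2=-1/2$. The nonzero vector $v_{-1/2}\in V$ is supported on the classes with $\gamma^2/2\equiv1/2\pmod1$. It has no $e_0$-component, so it is a multiple of $u$. Consequently \textit{every} nonzero $\gamma\in D$ has $\gamma^2/2\equiv1/2\pmod1$, and $2\gamma=0$ by Lemma \ref{lem:poles}.

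Milgram's formula now reads
$$
2-|D|=\sqrt{|D|}\;\ee((l-2)/8).
$$
Comparing absolute values gives $|D|=4$, as $|D|>1$. Then $l\equiv6\pmod8$, so $l=22$. Thus $D\cong(\ZZ/2\ZZ)^2$, and its three nonzero classes have odd norm. This is the discriminant form of $D_{20}$, whose nonzero classes have representatives of norms $1$, $5$ and $5$. By (b), $M\cong2U\oplus D_{20}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MTH2} (1)]
We use the same reduction as \cite{Wan18, Wan23}. Let $F$ be a reflective modular form for $\Gamma<\Orth^+(M)$. Rescaling the bilinear form changes neither the domain nor the reflections. By (c) we may therefore regard $\Orth^+(M)$ as a subgroup of $\Orth^+(M_1)$, where $M_1=2U\oplus L$ has signature $(l,2)$. The index is finite because the underlying lattices are commensurable. The product
$$
G=\prod_{g\in\Gamma\backslash\Orth^+(M_1)}F\circ g
$$
is a nonzero modular form of positive weight for $\Orth^+(M_1)$. Each component of its divisor is the mirror of a reflection $g^{-1}\sigma_rg\in\Orth^+(M_1)$, where $r$ is a root of $M$. So $G$ is reflective on $M_1$. By the converse theorem, a constant multiple of $G$ is a reflective Borcherds product on $M_1$. Part (2), applied to $M_1$, gives $l=22$ or $l=26$.
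\end{proof}

\begin{remark}
The proof explains the numbers in the theorem. For a reflective Borcherds product on $U\oplus K$ with $\dim V\geq d$, Lemmas \ref{lem:poles} and \ref{lem:Wronskian} give
$$
l\leq2d+\frac{24}{d}\Big(1+\frac12+\dots+\frac1d\Big).
$$
For $d=1,2,3$ this says $l\leq26$, $l\leq22$ and $l\leq20$. The first two bounds are attained by the two forms of Borcherds mentioned in the introduction. The third is attained by Gritsenko's product of weight $42$ on $2U\oplus2E_8\oplus2A_1$ \cite[\S6.6]{Gri18}, whose input has the exponents $-1$, $-\frac12$ and $-\frac14$.
\end{remark}

\end{document}
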